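# Steklov eigenvalues of plane domains with boundary of finite smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a bounded Lipschitz domain in the plane, we compare the Steklov eigenvalues $\sigma_k$ with the eigenvalues $\lambda_k$ of the square root of the boundary Laplacian. We prove that $\sigma_k=\lambda_k+O(k^{1-s})$ if the unit tangent vector belongs to the Besov class $B^s_{1,\infty}$, $s>0$, and that no weaker bound on its modulus of smoothness suffices. In particular, Weyl's law has a bounded remainder whenever the tangent vector satisfies the Zygmund condition in the $L^1$ norm. This answers, for plane domains, two questions of Girouard, Karpukhin, Levitin and Polterovich. For simply connected domains we also determine when the difference of the two operators is bounded, compact, or of Schatten–von Neumann class $\mathbf S_p$.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a bounded Lipschitz domain whose boundary $\Sigma$ has length $L$. We parametrize each component of $\Sigma$ by arc length, $x\mapsto\gamma(x)$, with $\Omega$ on the left, and denote by $\tau=\gamma'$ the unit tangent vector.

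The Dirichlet-to-Neumann operator $\Lambda$ is the self-adjoint operator on $L^2(\Sigma)$ with quadratic form
$$\Lambda[f]=\min\Big\{\int_\Omega|\nabla U|^2:\ U|_\Sigma=f\Big\},\qquad f\in H^{1/2}(\Sigma).$$
Its eigenvalues $\sigma_1\le\sigma_2\le\cdots$ are the *Steklov eigenvalues* of $\Omega$. We are going to compare them with the eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of $|D|$, where $D=-i\,d/dx$. Clearly, $\lambda_k=\pi k/L+O(1)$.

If $\Sigma$ is infinitely smooth, then $\sigma_k-\lambda_k$ decays faster than any power of $k$, see [R], [E], [GPPS]. For general Lipschitz domains, $\sigma_k-\lambda_k=o(k)$ by [KLP]. The formula
$$\sigma_k=\frac{\pi k}{L}+O(1)\tag{1.1}$$
was obtained in [PS] for boundaries of class $C^2$ and in [GKLP] for boundaries of class $C^{1,1}$, by a method that goes back to Hörmander [H]. It is also known for curvilinear polygons with sides of class $C^5$, by entirely different methods [LPPS]. See also the recent paper [GMW].

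Two questions are raised in [GKLP], §3.4. How far can the assumption $C^{1,1}$ be relaxed in (1.1)? Does $\sigma_k-\lambda_k$ decay like a power of $k$ for boundaries of class $C^r$? Partial results of Causley and Lagacé on the second question are mentioned there. In this paper we answer both questions for plane domains.

In §2 we fix notation and state the known results (Theorems A–C) that we use. In §3 we construct domains which show that our estimates are sharp. In §4 we build an almost analytic map of $\Omega$ to the unit disc that is given by arc length on the boundary.

In §5 we prove the main result: if $s>0$ and $\tau\in B^s_{1,\infty}$, then $\sigma_k=\lambda_k+O(k^{1-s})$. In particular, (1.1) holds whenever
$$\int_\Sigma|\tau(x+h)-2\tau(x)+\tau(x-h)|\,dx=O(h).\tag{1.2}$$
This covers both cases mentioned above, and every Lipschitz domain of finite total curvature. The right-hand side of (1.2) cannot be multiplied by any factor tending to infinity, even if the $L^1$ norm is replaced by the uniform norm. For boundaries of class $C^r$, $r>1$, we obtain $\sigma_k-\lambda_k=O(k^{2-r})$, and the exponent is best possible. Sharpness refers to classes of domains: we do not claim that (1.2) is necessary for an individual domain.

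In §6 we study the operator $\Lambda-|D|$ for simply connected domains by reducing it to a weighted Hankel matrix. It turns out to be bounded if and only if $\tau$ satisfies the Zygmund condition in the *uniform* norm. Thus (1.1) holds for many domains for which $\Lambda-|D|$ is unbounded.

## 2. Preliminaries

We write $\mathbb D$ for the unit disc and $\mathbb T$ for the unit circle. Constants $c,C$ may depend on the domain and on the smoothness parameters.

**Besov classes.** Let $\Delta_h^r$ be the difference of order $r$ with step $h$, and let $r>s>0$. A periodic function $f$ belongs to $B^s_{p,\infty}$ if $\|\Delta^r_hf\|_{L^p}=O(h^s)$, and to $b^s_{p,\infty}$ if $\|\Delta^r_hf\|_{L^p}=o(h^s)$. Put
$$\omega_r(t)=\sup_{|h|\le t}\|\Delta_h^r\tau\|_{L^1(\Sigma)}.$$
Then $\omega_r(2t)\le2^r\omega_r(t)$, and for each $t>0$ there is a decomposition
$$\tau=\tau_0+\tau_1,\qquad \|\tau_0\|_{L^1}+t^r\|\tau_1^{(r)}\|_{L^1}\le C\omega_r(t),\tag{2.1}$$
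see [DL], Ch. 6.

In §6 we use the classes $B^s_p=B^s_{p,p}$ and $b^1_\infty=b^1_{\infty,\infty}$. Let $W_n$ be the usual Littlewood–Paley kernels, with spectrum in $[2^{n-1},2^{n+1}]$ and bounded $L^1$ norms. A real function $a$ belongs to $B^s_p$ if and only if $\{2^{ns}\|a*W_n\|_{L^p}\}\in\ell^p$. For $b^1_\infty$ one takes $s=1$, $p=\infty$ and replaces $\ell^\infty$ by $c_0$. For $s\ge1$ these classes are algebras, invariant under harmonic conjugation and under composition on the left with smooth functions, see [RS].

**Smooth domains.** The following result is due to Rozenblum [R] and to Guillemin and Melrose; see [E].

**Theorem A.** *If $\Omega$ is simply connected and $\Sigma$ is of class $C^\infty$, then $\Lambda-|D|$ is an integral operator with a $C^\infty$ kernel.*

**Periodic Sturm–Liouville problems.** We need the oscillation theorem, see [CL], Ch. 8, §3.

**Theorem B.** *Let $q$ be a real continuous function on a circle, and let $E_1\le E_2\le\cdots$ be the eigenvalues of $-d^2/dx^2+q$. A real eigenfunction corresponding to $E_k$ has exactly $2\lfloor k/2\rfloor$ zeros.*

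**Weighted Hankel matrices.** For a real function $a$ on $\mathbb T$, put
$$\Gamma_a=\{\sqrt{jk}\,\hat a(j+k)\}_{j,k\ge1}.$$
The next theorem is Peller's, see [P2] and [P3], Ch. 6.

**Theorem C.** *The matrix $\Gamma_a$ is bounded on $\ell^2$ if and only if $a\in B^1_\infty$, and compact if and only if $a\in b^1_\infty$. For $1\le p<\infty$, it belongs to $\mathbf S_p$ if and only if $a\in B_p^{1+1/p}$.*

## 3. Domains with a Large Remainder

**Theorem 3.1.** *Let $s>0$, let $r>s$ be an integer, and let $\varkappa\ge1$ be a function on $(0,\infty)$ such that $\varkappa(h)\to\infty$ as $h\to0$. There is a simply connected domain of class $C^1$ for which*
$$\|\Delta_h^r\tau\|_{L^\infty}\le Ch^s\varkappa(h)\qquad\text{and}\qquad\limsup_{k\to\infty}k^{s-1}(\lambda_k-\sigma_k)=\infty .$$

**Proof.** Let $\varphi$ be a real function on $\mathbb T$ such that $\varphi$ and its conjugate $\tilde\varphi$ are continuous, $|\tilde\varphi|\le1$, and $\int e^\varphi d\theta=2\pi$. Define an analytic function $F$ in $\mathbb D$ by $F'=e^{\varphi+i\tilde\varphi}$. Since $\operatorname{Re}F'>0$ in $\overline{\mathbb D}$, it maps $\mathbb D$ conformally onto a $C^1$ domain $\Omega_\varphi$ of perimeter $2\pi$. In particular, $\lambda_{2n}=n$.

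The Dirichlet integral is conformally invariant. So in the variable $\theta$, the numerator of the Rayleigh quotient for $\Omega_\varphi$ does not depend on $\varphi$, and the denominator is $\int|f|^2e^\varphi d\theta$. Hence each $\sigma_k$ depends continuously on $\varphi$ in the uniform norm.

Suppose that $\varphi$ is smooth and $|\tilde\varphi|<1$. Let $x(\theta)=\int_0^\theta e^\varphi$ be the arc length on $\partial\Omega_\varphi$. Fix $A>0$, and for large $n$ put
$$\varepsilon=An^{-s},\qquad\varphi_n=\varphi+\varepsilon\cos 2nx(\theta)-c_n,$$
where $c_n=O(\varepsilon^2)$ is chosen so that $\int e^{\varphi_n}d\theta=2\pi$. We claim that for large $n$
$$\sigma_{2n}(\Omega_{\varphi_n})\le n(1-\varepsilon/3),\tag{3.1}$$
and that the tangent vectors $\tau_n$ and $\tau$ of $\Omega_{\varphi_n}$ and $\Omega_\varphi$, as functions of the respective arc lengths, satisfy
$$\sup_{h>0}\frac{\|\Delta_h^r(\tau_n-\tau)\|_{L^\infty}}{h^s\varkappa(h)}\to0\quad\text{as }n\to\infty.\tag{3.2}$$

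We begin with (3.2). Integration by parts shows that the Fourier coefficients of $e^{2inx(\theta)}$ with indices $l\le0$ are $O((n+|l|)^{-M})$ for every $M$. So the conjugate of $\cos2nx(\theta)$ differs from $\sin 2nx(\theta)$ by a function all of whose derivatives are bounded uniformly in $n$. Thus the $j$th derivatives of $\varphi_n-\varphi$ and $\tilde\varphi_n-\tilde\varphi$ are $O(\varepsilon n^j)$, $j\ge0$.

The tangent vector of $\partial\Omega_\varphi$ at $F(e^{i\theta})$ is $ie^{i\theta+i\tilde\varphi(\theta)}$. The two arc length functions differ by $O(\varepsilon)$, and their $j$th derivatives differ by $O(\varepsilon n^{j-1})$, $j\ge1$. By the chain rule, $(\tau_n-\tau)^{(j)}=O(\varepsilon n^j)$. Therefore
$$\|\Delta_h^r(\tau_n-\tau)\|_{L^\infty}\le CAh^s\min\{(nh)^{-s},(nh)^{r-s}\}.$$
Considering $h\le n^{-1/2}$ and $h>n^{-1/2}$ separately, we obtain (3.2).

To prove (3.1), expand $f$ in a Fourier series in $x$. By Theorem A, the Rayleigh quotient of $f$ for $\Omega_{\varphi_n}$ is at most
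$$(1+C\varepsilon^2)\,\frac{2\pi\sum_m\big(|m|+C(1+|m|)^{-s}\big)|\hat f(m)|^2}{\int_0^{2\pi}|f|^2(1+\varepsilon\cos2nx)\,dx}.$$
Consider the $2n$ functions
$$e^{imx},\quad -\tfrac n2<m\le\tfrac n2,\qquad\qquad e^{imx}+e^{i(m-2n)x},\quad \tfrac n2<m\le\tfrac{3n}2.$$
Their spectra lie in distinct residue classes modulo $2n$, so they are orthogonal with respect to both forms in the fraction. The fraction is at most $n/2+C$ for functions of the first kind, and at most $(n+Cn^{-s})/(1+\varepsilon/2)$ for functions of the second kind. The minimax principle gives (3.1).

Now start with $\varphi=0$ and repeat this step, taking $A=j$ and $n=n_j$ at step $j$. Choose $n_j>n_{j-1}$ so large that the supremum in (3.2) and the uniform changes in $\varphi$, $\tilde\varphi$, $\tau$ are less than $2^{-j}$. By (3.1) and continuity, we can also arrange that after step $j$
$$\lambda_{2n_i}-\sigma_{2n_i}>\tfrac14\,i\,n_i^{1-s},\qquad i\le j.$$
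The limit domain has the required properties. $\blacksquare$

**Remark.** Taking $s=1$ and $\varkappa(h)=\log(e+1/h)$, we obtain a domain of class $C^{1,\alpha}$ for all $\alpha<1$ for which (1.1) fails.

## 4. An Almost Analytic Map to the Disc

Put $\delta(z)=\operatorname{dist}(z,\Sigma)$. The following construction is a variant of Dyn'kin's pseudoanalytic extension [D]. The map it produces need not be injective.

**Lemma 4.1.** *Let $\Sigma_i$ be a component of $\Sigma$ of length $L_i$. Let $\mathcal O$ be a neighbourhood of $\Sigma_i$ disjoint from the other components, and let $r\ge1$ be an integer. There is a Lipschitz map $\Psi:\overline\Omega\to\overline{\mathbb D}$ such that $\Psi(\gamma(x))=e^{2\pi ix/L_i}$ on $\Sigma_i$, $\Psi=0$ outside $\mathcal O$, $1-|\Psi|\ge c\delta$, and for small $t$*
$$\int_{\{\delta\le t\}}|\bar\partial\Psi|\le Ct\,\omega_r(t).\tag{4.1}$$

**Proof.** We may assume that $L_i=2\pi$. Since $\Sigma_i$ is a Lipschitz curve, there is $M\ge1$ such that the shorter arc between two of its points is at most $M$ times the chord. Put $A=1000M$.

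Take the Whitney decomposition of $\Omega$ into dyadic squares $Q$ with sides $\ell_Q$ ([S], Ch. VI). Let $Q^*=\frac98Q$, and let $\{\vartheta_Q\}$ be a partition of unity with $\operatorname{supp}\vartheta_Q\subset Q^*$ and $|\nabla\vartheta_Q|\le C/\ell_Q$. We have $\ell_Q\le\delta\le8\ell_Q$ on $Q^*$. Call $Q$ and $Q'$ neighbours if $Q^*$ meets $Q'^*$. In this case $\ell_{Q'}\le4\ell_Q$, and each square has a bounded number of neighbours.

Fix a small $\ell_0$. Let $\mathcal W$ consist of the squares with $\ell_Q\le\ell_0$ whose nearest boundary point $\gamma(x_Q)$ lies on $\Sigma_i$. For such squares, $Q^*$ lies within $10\ell_Q$ of $\gamma(x_Q)$. Put
$$D_Q=\{t\in\mathbb C:|t-x_Q|\le A\ell_Q\},\qquad I_Q=D_Q\cap\mathbb R,\qquad \beta_Q=\min_p\frac1{|I_Q|}\int_{I_Q}|\tau-p|.$$
The minimum is over polynomials of degree less than $r$; let $p_Q$ attain it. The intervals $I_Q$ of a given length have bounded overlap modulo $2\pi$. Hence (2.1) and Taylor's formula give
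$$\sum_{Q\in\mathcal W,\ \ell_Q=\ell}\beta_Q\,\ell\le C\omega_r(\ell).\tag{4.2}$$

We have $|\tau|=1$, and a polynomial that is unimodular on an interval is constant. By rescaling and compactness, there is $\beta_0\in(0,\frac1{40A}]$ with the following property: if $\beta_Q\le\beta_0$, then
$$|p_Q-e_Q|\le\tfrac1{20A}\quad\text{on }D_Q$$
for some $e_Q\in\mathbb T$. Call a square in $\mathcal W$ *good* if $\beta_Q\le\beta_0$, and *bad* otherwise.

For a good square put $P_Q(t)=\gamma(x_Q)+\int_{x_Q}^tp_Q$. Then
$$|P_Q-\gamma|\le2A\beta_Q\ell_Q\quad\text{on }I_Q.\tag{4.3}$$
The map $P_Q$ changes distances in $D_Q$ by a factor of at most 2, and its image contains $Q^*$. Let $h_Q$ be its analytic inverse on $Q^*$. Then $|h_Q-x_Q|\le20\ell_Q$ and $|h_Q'|\le2$.

Let us show that $\operatorname{Im}h_Q\ge\ell_Q/4$. Use the coordinate $\zeta=\bar e_Q(z-\gamma(x_Q))/\ell_Q$. For $x\in I_Q$, the point $\gamma(x)$ has coordinate within $\frac1{10}$ of $(x-x_Q)/\ell_Q$, and no other part of $\Sigma$ meets the disc $|\zeta|\le20$. So $\Sigma$ crosses this disc from left to right inside the strip $|\operatorname{Im}\zeta|\le\frac1{10}$.

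The winding number of $\Sigma$ is therefore greater by one above the strip than below it. Hence the part of the disc below the strip lies outside $\Omega$. Since $\delta\ge\ell_Q$ on $Q^*$, we get $\operatorname{Im}\zeta>\frac12$ on $Q^*$. It remains to note that $|h_Q-x_Q-\ell_Q\zeta|\le\ell_Q/A$ there.

Put $g_Q=e^{ih_Q}$ for good squares, $g_Q=e^{ix_Q-\ell_Q}$ for bad squares, and $g_Q=0$ for $Q\notin\mathcal W$. Define
$$\Psi=\sum_Q\vartheta_Qg_Q .$$
On $Q^*$ we have $|g_Q|\le1-c\ell_Q$ and $|g_Q'|\le C$. If $Q\in\mathcal W$, then also $|g_Q-e^{ix_Q}|\le C\ell_Q$. For neighbours, $|g_Q-g_{Q'}|\le C\ell_Q$ on $Q^*\cap Q'^*$; here we use that $\ell_Q$ is comparable with $\ell_0$ if just one of the two squares is in $\mathcal W$. These inequalities give all the assertions except (4.1).

Let $Q$ and $Q'$ be good neighbours. Changing $x_{Q'}$ by a multiple of $2\pi$, we may assume that $|x_Q-x_{Q'}|\le50M\ell_Q$. Then both $D_Q$ and $D_{Q'}$ contain the disc $|t-x_Q|\le100\ell_Q$. By (4.3), the polynomial $P_Q-P_{Q'}$ is bounded by $C(\beta_Q+\beta_{Q'})\ell_Q$ on the real diameter of this disc. Its degree is at most $r$, so the same bound holds on the whole disc. For $z\in Q^*\cap Q'^*$ and $t=h_Q(z)$ we obtain
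$$|h_Q(z)-h_{Q'}(z)|\le2|P_{Q'}(t)-P_Q(t)|\le C(\beta_Q+\beta_{Q'})\ell_Q.$$
Thus $|g_Q-g_{Q'}|\le C(\beta_Q+\beta_{Q'})\ell_Q$. This is also true if one of the two squares is bad, since then $\beta_Q+\beta_{Q'}>\beta_0$.

The functions $g_Q$ are analytic, so $\bar\partial\Psi=\sum_{Q'}(g_{Q'}-g_Q)\bar\partial\vartheta_{Q'}$ on $Q$. Hence on a small square $Q\in\mathcal W$, $|\bar\partial\Psi|$ is at most a constant times the sum of $\beta_{Q'}$ over the neighbours of $Q$, including $Q$ itself. Summing (4.2) over dyadic $\ell\le Ct$ gives (4.1). $\blacksquare$

We identify each $\Sigma_i$ with $\mathbb T$ by means of $e^{2\pi ix/L_i}$.

**Lemma 4.2.** *There are finite positive measures $\mu_i$ on $\mathbb D$ such that*
$$\mu_i\{z:1-|z|\le t\}\le Ct\,\omega_r(t)\quad\text{for small }t,\tag{4.4}$$
*with the following property. If the restrictions $f_i=f|\Sigma_i$ are trigonometric polynomials with harmonic extensions $u_i$ to $\mathbb D$, then*
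$$\Lambda[f]\le(|D|f,f)+\sum_iK_i[f_i],\qquad K_i[f_i]=\int_{\mathbb D}|\nabla u_i|^2d\mu_i+C|u_i(0)|^2.$$

**Proof.** Let $\Psi_i$ be the maps of Lemma 4.1 for neighbourhoods $\mathcal O_i$ with disjoint closures. Let $J_i=|\partial\Psi_i|^2-|\bar\partial\Psi_i|^2$ be the Jacobian. The squared norm of the differential of $\Psi_i$ is
$$(|\partial\Psi_i|+|\bar\partial\Psi_i|)^2\le J_i+C|\bar\partial\Psi_i|.$$
By Stokes' formula and the boundary values of $\Psi_i$, we have $\int_\Omega(G\circ\Psi_i)J_i=\int_{\mathbb D}G$ for smooth $G$. Let $\mu_i$ be the image under $\Psi_i$ of the measure with density $C|\bar\partial\Psi_i|$. Then (4.4) follows from Lemma 4.1, and
$$\int_\Omega|\nabla(u_i\circ\Psi_i)|^2\le\int_{\mathbb D}|\nabla u_i|^2+\int_{\mathbb D}|\nabla u_i|^2d\mu_i .$$
The first term on the right equals $(|D|f_i,f_i)$.

Choose Lipschitz functions $\xi_i$ equal to 1 on $\mathcal O_i$ and to 0 on the other $\mathcal O_j$. The function
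$$U=\sum_i\big(u_i\circ\Psi_i-u_i(0)\big)+\sum_iu_i(0)\xi_i$$
extends $f$. The terms of the first sum have disjoint supports, and the second sum is constant on each of these supports. This proves the lemma. $\blacksquare$

## 5. Asymptotics of the Steklov Eigenvalues

**Theorem 5.1.** *Let $\Omega$ be a bounded Lipschitz domain in the plane and let $s>0$. If $\tau\in B^s_{1,\infty}$, then*
$$\sigma_k=\lambda_k+O(k^{1-s}).$$
*If $\tau\in b^1_{1,\infty}$, in particular if $\tau$ is absolutely continuous, then $\sigma_k=\lambda_k+o(1)$.*

The idea of the proof is to compare $\Lambda$, at each level $\sigma$, with two Sturm–Liouville operators whose potentials are small in $L^1$. Norms without a subscript are taken in $L^2(\Sigma)$.

**Lemma 5.2.** *Let $\tau\in B^s_{1,\infty}$. For each large $\sigma$ there are a continuous function $V\ge0$ on $\Sigma$ and a subspace $X\subset H^1(\Sigma)$ of finite codimension $d$ such that*
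$$2\sigma\Lambda[f]\le\|f'\|^2+\sigma^2\|f\|^2+2\sigma\int_\Sigma V|f|^2,\qquad f\in X,\tag{5.1}$$
*and $\|V\|_{L^1}+d=O(\sigma^{1-s})$. If $\tau\in b^1_{1,\infty}$, then $\|V\|_{L^1}+d=o(1)$.*

Since $d$ is an integer, the lemma says that $d=0$ for large $\sigma$ if $s>1$ or $\tau\in b^1_{1,\infty}$.

**Proof.** Apply Lemma 4.2 with $r>s$. Observe that
$$2\sigma(|D|f,f)+\|(|D|-\sigma)f\|^2=\|f'\|^2+\sigma^2\|f\|^2 .$$
So it suffices to show, for each component, that
$$K_i[f]\le\int V|f|^2+R[f],\tag{5.2}$$
where $R$ is a nonnegative form, continuous on $H^1$, such that $2\sigma R[f]\le\|(|D|-\sigma)f\|^2$ on a subspace of codimension $d$. Indeed, the resulting estimate of $\Lambda[f]$ extends from trigonometric polynomials to $H^1$ by continuity.

We may assume that the component has length $2\pi$, and we drop the index $i$. By (4.4),
$$\mathfrak m(t):=\int|z|^td\mu\le C(1+t)^{-1-s},\qquad t\ge0.$$
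If $\tau\in b^1_{1,\infty}$, then $\mathfrak m(t)=o(t^{-2})$.

Write $z=\rho e^{ix}$ and $\phi_\rho(t)=t\rho^{t-1}$. The harmonic extension $u$ of $f$ satisfies
$$|\nabla u(z)|^2=2\sum_\pm\Big|\sum_{\pm m>0}\phi_\rho(|m|)\hat f(m)e^{imx}\Big|^2.$$
Fix a continuous compactly supported function $\eta$ on $\mathbb R$ such that $\chi(t)=\int\eta(y)e^{ity}dy$ satisfies $\chi(1)=1$ and $\chi(-1)=0$. The function $\chi$ is bounded and Lipschitz. Put
$$\epsilon_\rho(m)=\mathbf 1_{\{m>0\}}\phi_\rho(m)-\phi_\rho(\sigma)\chi(m/\sigma).$$
Then
$$\sum_{\pm m>0}\phi_\rho(|m|)\hat f(m)e^{imx}=\phi_\rho(\sigma)\int\eta(y)f\Big(x\pm\frac y\sigma\Big)dy+\sum_m\epsilon_\rho(\pm m)\hat f(m)e^{imx}.$$
Apply the Cauchy–Schwarz inequality to the integral, and then integrate with respect to $\mu$. We obtain (5.2) with a continuous $V\ge0$ such that
$$\|V\|_{L^1}\le C\sigma^2\mathfrak m(2\sigma-2),$$
and with
$$R[f]=4\sum_\pm\int\Big|\sum_m\epsilon_\rho(\pm m)\hat f(m)e^{imx}\Big|^2d\mu+C|\hat f(0)|^2.$$
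This gives the required bound for $V$.

Let us estimate $R[e^{imx}]$. Suppose first that $\sigma/2\le|m|\le2\sigma$, where $\sigma\ge8$. For $t\ge\sigma/2$,
$$|\phi_\rho'(t)|\le\rho^{t-1}(1+t|\log\rho|)\le C\rho^{\sigma/4}.$$
Since $\chi(1)=1$ and $\chi(-1)=0$, it follows that $|\epsilon_\rho(m)|\le C\big||m|-\sigma\big|\rho^{\sigma/4}$. Therefore
$$R[e^{imx}]\le C(|m|-\sigma)^2\,\mathfrak m(\sigma/2).$$
For the remaining $m\ne0$ we use the trivial bound
$$R[e^{imx}]\le Cm^2\mathfrak m(2|m|-2)+C\sigma^2\mathfrak m(2\sigma-2).$$
For $m=0$ the first term on the right is replaced by $C$. Consequently,
$$T:=\sum_{|m|\ne\sigma}\frac{2\sigma R[e^{imx}]}{2\pi(|m|-\sigma)^2}\le C\Big(\sigma^2\mathfrak m(\sigma/2)+\frac1\sigma\sum_{1\le m\le\sigma}m^2\mathfrak m(2m-2)+\frac1\sigma+\sigma\sum_{m>2\sigma}\mathfrak m(2m-2)\Big).$$
Thus $T=O(\sigma^{1-s})$ if $s\le1$, and $T=o(1)$ if $s>1$ or $\tau\in b^1_{1,\infty}$.

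If $|m|=\sigma$, then $\epsilon_\rho(m)=0$. Hence $2\sigma R[f]$ is a nonnegative quadratic form in $g=(|D|-\sigma)f$, and its trace is $T$. The corresponding operator has at most $\lfloor T\rfloor$ eigenvalues greater than 1. So we can take $d\le\lfloor T\rfloor$. $\blacksquare$

The next lemma is the standard Prüfer estimate.

**Lemma 5.3.** *Let $q$ be a real continuous function on $\Sigma$, let $\sigma>0$, and put $v=\|q\|_{L^1}/(\sigma\min_iL_i)$. Let $n(q)$ be the number of eigenvalues of $-d^2/dx^2+q$ on $\Sigma$ that do not exceed $\sigma^2$. Then*
$$\#\{k:\lambda_k<\sigma-v\}\le n(q)\le\#\{k:\lambda_k\le\sigma+v\}.$$

**Proof.** We may assume that $\Sigma$ is connected, so that $\lambda_k=2\pi\lfloor k/2\rfloor/L$. For a real eigenfunction $y$ with eigenvalue $E_k$, write $y=\varrho\sin\theta$ and $y'=\sigma\varrho\cos\theta$ with $\varrho>0$. Then
$$\theta'=\sigma\cos^2\theta+\sigma^{-1}(E_k-q)\sin^2\theta .$$
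By Theorem B, the increment of $\theta$ over a period is $L\lambda_k$.

If $E_k\le\sigma^2$, then $\theta'\le\sigma+|q|/\sigma$, and so $\lambda_k\le\sigma+v$. If $E_k>\sigma^2$, then $\theta'\ge\sigma-|q|/\sigma$, and so $\lambda_k\ge\sigma-v$. $\blacksquare$

**Proof of Theorem 5.1.** Let $N(\sigma)=\#\{k:\sigma_k\le\sigma\}$, and take $V$, $X$, $d$ from Lemma 5.2.

There is a subspace of dimension $n(2\sigma V)$ on which
$$\|f'\|^2+2\sigma\int V|f|^2\le\sigma^2\|f\|^2.$$
On its intersection with $X$, (5.1) gives $\Lambda[f]\le\sigma\|f\|^2$. Hence
$$N(\sigma)\ge n(2\sigma V)-d.\tag{5.3}$$

For the opposite estimate we use a duality argument of the type introduced by Hersch, Payne and Schiffer [HPS]. Let $\mathcal N$ be the span of the Steklov eigenfunctions with $\sigma_k\le\sigma$, and put
$$\mathcal G=\{g\in H^1(\Sigma):g'\in\mathcal N\}.$$
The dimension of the kernel of $d/dx$ and the codimension of its range both equal the number of components of $\Sigma$. Therefore $\dim\mathcal G\ge N(\sigma)$.

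Let $g\in\mathcal G$ and $f=g'$, and let $F$, $G$ be their harmonic extensions to $\Omega$. By Stokes' formula,
$$\|g'\|^2=\int_\Sigma\bar f\,dg=\int_\Omega d\bar F\wedge dG\le\Lambda[f]^{1/2}\Lambda[g]^{1/2}\le\sigma^{1/2}\|g'\|\,\Lambda[g]^{1/2}.$$
Thus $\|g'\|^2\le\sigma\Lambda[g]$. If also $g\in X$, then (5.1) gives
$$\|g'\|^2-2\sigma\int V|g|^2\le\sigma^2\|g\|^2.$$
Hence
$$N(\sigma)\le n(-2\sigma V)+d.\tag{5.4}$$

Every half-open interval of length $2\pi/L_1$ in $[0,\infty)$ contains one of the $\lambda_k$. So (5.3), (5.4) and Lemma 5.3 yield
$$\#\{k:\lambda_k<\sigma-\varepsilon(\sigma)\}\le N(\sigma)\le\#\{k:\lambda_k\le\sigma+\varepsilon(\sigma)\},\qquad\varepsilon(\sigma)=C(\|V\|_{L^1}+d).$$
Taking $\sigma=\sigma_k$, we get $\lambda_k\le\sigma_k+\varepsilon(\sigma_k)$. For large $\sigma<\sigma_k$ we get $\lambda_k\ge\sigma-\varepsilon(\sigma)$, and we let $\sigma$ tend to $\sigma_k$.

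Since $\varepsilon(\sigma)=O(\sigma^{1-s})=o(\sigma)$, the number $\sigma_k$ is comparable with $k$, and the first assertion follows. If $\tau\in b^1_{1,\infty}$, then $\varepsilon(\sigma)=o(1)$, which gives the second. $\blacksquare$

**Corollary 5.4.** *Formula (1.1) holds under condition (1.2), in particular if $\tau$ has bounded variation. If $\Sigma$ is of class $C^r$, $r>1$, then $\sigma_k-\lambda_k=O(k^{2-r})$, and the exponent cannot be lowered.*

**Proof.** The estimates follow from Theorem 5.1 with $s=1$ and $s=r-1$. For the last statement, apply Theorem 3.1 with $s>r-1$ arbitrarily close to $r-1$ and $\varkappa(h)=\log(e+1/h)$. $\blacksquare$

## 6. The Operator $\Lambda-|D|$

In this section $\Omega$ is simply connected and $L=2\pi$. We say that $\Lambda-|D|$ is bounded if the difference of the two quadratic forms is the form of a bounded operator on $L^2(\Sigma)$. We denote this operator by $S$.

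**Theorem 6.1.** *Let $\Omega$ be a bounded simply connected Lipschitz domain. Then $\Lambda-|D|$ is bounded if and only if $\tau\in B^1_\infty$, and compact if and only if $\tau\in b^1_\infty$. For $1\le p<\infty$, it belongs to $\mathbf S_p$ if and only if $\tau\in B_p^{1+1/p}$.*

We reduce the problem to a weighted Hankel operator by a change of variables, a technique used for another class of operators in [AP]. The averaging along antidiagonals in the proof of necessity is due to Peller [P1].

Let $F:\mathbb D\to\Omega$ be a conformal map. Define $\psi$ by $F(e^{i\theta})=\gamma(\psi(\theta))$, and put $a=1/\psi'=1/|F'|$. The function $F'$ is outer, and both $\psi$ and $\phi=\psi^{-1}$ are absolutely continuous and quasisymmetric, see [Po], Chs. 5–7. Let $\mathcal X$ denote any of the function classes in Theorem 6.1.

**Lemma 6.2.** *$\tau\in\mathcal X$ if and only if $\log a\in\mathcal X$.*

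**Proof.** Under either condition, $\psi$ is a diffeomorphism of class $C^{1,\alpha}$ for every $\alpha<1$. In the first case this is the Kellogg–Warschawski theorem ([Po], Ch. 3). We have $\tau\circ\psi=ie^{i\theta}F'/|F'|$, and $\arg F'$ is conjugate to $-\log a$ up to a constant. So $\log a\in\mathcal X$ if and only if $\tau\circ\psi\in\mathcal X$. It remains to see that composition with $\psi$ and with $\phi$ preserves $\mathcal X$.

These compositions preserve $B^t_p$ for $0<t<1$. By the chain rule they preserve it for $1<t<2$, and by interpolation for $t=1$. They also preserve $b^1_\infty$, which is the closure of $C^{1,1/2}$ in $B^1_\infty$. This covers all cases except $\mathcal X=B^2_1$.

In that case $B^2_1\subset B_2^{3/2}$, so the case $p=2$ gives $\psi',\phi'\in B_2^{3/2}\subset B^1_1$. Since $B^1_1$ is an algebra, the chain rule applies again. $\blacksquare$

**Lemma 6.3.** *If $\Lambda-|D|$ is bounded, then $\log a$ is continuous.*

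**Proof.** For disjoint closed arcs put $E(I,J)=\int_I\int_J|e^{it}-e^{it'}|^{-2}dt\,dt'$. Apply Douglas' formula for the Dirichlet integral to smooth approximations of the indicators of $I$ and $J$. This gives
$$|E(\phi I,\phi J)-E(I,J)|\le C\sqrt{|I||J|}.$$

Let $I_0$ have small length $t$, and let $J$ have length $\sqrt t$ and lie at distance $\sqrt t$ from $I_0$. By quasisymmetry, $|\phi I_0|\le Ct^\beta\operatorname{dist}(\phi I_0,\phi J)$ for some $\beta\in(0,\frac14]$. Hence for arcs $I\subset I_0$,
$$E(I,J)=m|I|(1+O(t^\beta)),\qquad E(\phi I,\phi J)=m'|\phi I|(1+O(t^\beta)),$$
where $m$ and $m'$ do not depend on $I$, and $m$ is comparable with $t^{-1/2}$.

If $|I|\ge t/2$, then $\sqrt{|I||J|}\le Ct^{1/4}m|I|$. So the means of $\phi'$ over $I$ and over $I_0$ agree up to a factor $1+O(t^\beta)$. Iterating, we find that at almost every point of $I_0$, $\log\phi'$ differs from the logarithm of the mean of $\phi'$ over $I_0$ by $O(t^\beta)$. Thus $\log\phi'$ is Hölder continuous, and $a=\phi'\circ\psi$. $\blacksquare$

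**Proof of Theorem 6.1.** By the lemmas, we may assume that $a$ is positive and continuous. We have to show that $S$ belongs to the relevant class of operators if and only if $a\in\mathcal X$.

Regard $e_m=e^{im\theta}$ as a function on $\Sigma$. Since $dx=d\theta/a$, we have $\Lambda e_m=|m|ae_m$ and $De_m=mae_m$, and both operators have domain $H^1(\Sigma)$. Put
$$B(f,g)=(\Lambda f,\Lambda g)-(|D|f,|D|g).$$
Then $B(e_j,e_k)=0$ if $jk\ge0$, and, as in [E],
$$B(e_{-j},e_k)=4\pi jk\,\hat a(j+k),\qquad j,k\ge1.\tag{6.1}$$
The vectors $(2\pi|m|)^{-1/2}\Lambda^{1/2}e_m$, $m\ne0$, form an orthonormal basis of $L^2_0=L^2(\Sigma)\ominus\mathbb C$.

Suppose that $a\in\mathcal X$. By (6.1) and Theorem C, $B(f,g)=(H\Lambda^{1/2}f,\Lambda^{1/2}g)$, where $H$ belongs to the required class. Indeed, in the above basis the only nonzero blocks of $H$ are $2\Gamma_a$ and its adjoint. The operator $Z=\Lambda^{1/2}|D|^{-1/2}$ is bounded on $L^2_0$, because $\psi$ is bi-Lipschitz.

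If $|D|f=\lambda f$ and $\Lambda g=\sigma g$ with $\lambda,\sigma>0$, then
$$((\Lambda-|D|)f,g)=\frac{B(f,g)}{\lambda+\sigma}=\frac{\sqrt{\lambda\sigma}}{\lambda+\sigma}(HZf,g).$$
The last fraction equals $\int_{\mathbb R}(\sigma/\lambda)^{it}(2\cosh\pi t)^{-1}dt$. Therefore on $L^2_0$
$$\Lambda-|D|=\int_{\mathbb R}\Lambda^{it}HZ\,|D|^{-it}\,\frac{dt}{2\cosh\pi t}.$$
Both $\Lambda$ and $|D|$ annihilate constants. So $\Lambda-|D|$ is bounded, compact, or in $\mathbf S_p$ whenever $H$ is.

Conversely, suppose that $S$ belongs to one of these classes. We have $B(f,g)=(Sf,\Lambda g)+(|D|f,Sg)$. The systems $\{e_m\}$, $\{k^{-1}\Lambda e_k\}$ and $\{j^{-1}|D|e_{-j}\}$ are Bessel systems in $L^2(\Sigma)$. Hence by (6.1),
$$\hat a(j+k)=j^{-1}y_{jk}+k^{-1}y'_{jk},$$
where the matrices $\{y_{jk}\}$ and $\{y'_{jk}\}$ belong to the same class as $S$.

For $N=2^n$, let $G_N$ be the block of $\{\hat a(j+k)\}$ with $N\le j<2N$ and $N\le k<16N$. Blocks with $n$ in a fixed residue class modulo 4 occupy disjoint rows and disjoint columns. Therefore the sequence $N\|G_N\|_{\mathbf S_p}$ belongs to $\ell^p$. In the bounded and compact cases we take $p=\infty$ and the operator norm, and in the compact case the sequence tends to zero.

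For any matrix $G=\{g_{jk}\}$ of this size,
$$\Big\|\frac1N\sum_{j,k}g_{jk}e^{i(j+k)\theta}\Big\|_{L^p}\le CN^{-1/p}\|G\|_{\mathbf S_p}.$$
This is obvious for $p=\infty$. For $p=1$ it suffices to consider matrices of rank one and use the Cauchy–Schwarz inequality. The general case follows by interpolation.

For $G=G_N$, the polynomial on the left has the same Fourier coefficients as $a$ on $[4N,16N]$. Convolving with $W_{n+3}$, we obtain
$$2^{n(1+1/p)}\|a*W_{n+3}\|_{L^p}\le CN\|G_N\|_{\mathbf S_p}.$$
Thus $a\in\mathcal X$. $\blacksquare$
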